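\documentclass[aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Lk}{\mathcal{L}}

\begin{document}

\title{Optimal inference of the sparse kinetic Ising model using reversible decimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how many random restarts of the dynamics, each followed for one step, are needed to reconstruct the graph of a sparse kinetic Ising model. For $N$ spins, degree at most $d$, and non-zero couplings with $a\le\beta|J_{ji}|\le b$, the answer is, up to universal constants,
\[
\left[(1+\sqrt d\,\tanh b)\,\frac{\cosh^2 b}{\sinh^2 a}+d\,\frac ba\right]\log N .
\]
We prove this for all $d\ge2$ and $0<a\le b$ once $N$ is large enough, and for every $N\ge\max(d^2,1000)$ when $b-a\le1$. The bound is reached in polynomial time by a variant of the decimation method that needs no knowledge of $d$, $a$, $b$ or $\beta$. The best earlier guarantee for these data grows as $\exp[O(b\sqrt d)]$; here the degree leaves the exponent altogether. In particular, any $\pm J$ network is reconstructed from $O(d\log N)$ restarts at every temperature with $\beta J\ge1$. We also show that the usual tilted-likelihood stopping rule can fail with unlimited data, and that no adaptive choice of initial conditions improves on random restarts by more than a factor of order $d$.
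\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Recordings of neurons, genes and other interacting units are commonly analyzed by fitting an Ising model to them \cite{review}. When the recordings are time series, the natural choice is the kinetic Ising model \cite{RH}. The networks of interest are often sparse, and the first thing one wants to know is their topology. Since data are costly, the number of observations needed to get every edge right is a basic measure of an inference method.

Decimation was introduced for this purpose by Decelle and Ricci-Tersenghi \cite{DRT} in the static problem and carried over to the kinetic model by Decelle and Zhang \cite{DZ}. It alternates likelihood maximization with the removal of the weakest couplings, and stops at the peak of a tilted likelihood. The simulations of Ref.~\cite{DZ} show that it finds the topology better than $\ell_1$ regularization, with no regularization strength to tune. They use several trajectories with random initial conditions, and short trajectories have been found to be especially informative at low temperature \cite{Zhang,quality}. These studies do not give a guarantee, or a law for the amount of data required.

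Rigorous results show that this amount depends strongly on how the data are produced. Write $d$ for the maximal degree and $b$ for the largest coupling in units of the temperature. Equilibrium samples \cite{SW} and a single Glauber trajectory \cite{BGS} both have a worst-case cost exponential in $bd$. For one-step trajectories started at random, Dutt, Lokhov, Vuffray and Misra \cite{DLVM} proved an upper bound growing as $e^{2bd}$. Gaitonde and Mossel \cite{GM} lowered it to $\exp[O(b\sqrt d)]$, which to our knowledge is the best general bound available.

In this work we show that the cost is in fact at most linear in the degree when $N$ is large, and we find it up to a universal constant. The upper bound is proved for a decimation process in which setting a coupling to zero is a reversible decision. The lower bound applies to every estimator and already holds for symmetric ferromagnets.

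Section~\ref{sec:model} sets up the model and the data. Section~\ref{sec:sparse} recalls the known bounds on sparse graphs and explains why they can be improved. The algorithm is described in Sec.~\ref{sec:dec}. Section~\ref{sec:result} states and proves the results and compares them with earlier ones, and Sec.~\ref{sec:con} discusses what remains open.

\section{The dynamical inverse Ising problem with restarts}\label{sec:model}

We consider $N\ge2$ spins $\sigma_i=\pm1$ updated in parallel. Given the configuration at time $t$, the new spins are independent, with
\begin{equation}\label{eq:dyn}
P(\sigma_i(t+1)\,|\,\underline\sigma(t))=\frac{e^{\sigma_i(t+1)h_i(t)}}{2\cosh h_i(t)},\qquad h_i(t)=\beta\sum_{j\ne i}J_{ji}\sigma_j(t).
\end{equation}
The couplings need not be symmetric. As in Ref.~\cite{DZ}, the data are $R$ trajectories of $T$ steps, started from independent uniform configurations. We take $T=1$ unless stated otherwise. The upper bounds hold for any $T$, since later steps can be discarded.

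The likelihood factorizes over sites. For a fixed site $i$ we write
\begin{equation}
x=\underline\sigma(0),\qquad y=\sigma_i(1),\qquad w_j=\beta J_{ji},\qquad h=w\cdot x,\qquad S=\{j:w_j\ne0\},
\end{equation}
with $w_i=0$. A trial vector $v$ assigns to $y$ the probability $p_v(y|x)=1/(1+e^{-2y\,v\cdot x})$. We will use the representation
\begin{equation}\label{eq:noise}
y=\sgn(h+\xi),
\end{equation}
where the thermal noise $\xi$ is independent of $x$ and has density $1/(2\cosh^2\xi)$.

We assume $R=2n$ is even and split the trajectories into two halves, with sums over them denoted by $\sum_{\rm I}$ and $\sum_{\rm II}$. The log-likelihood is always evaluated on the first half,
\begin{equation}
\Lk(v)=\sum\nolimits_{\rm I}\log p_v(y|x).
\end{equation}
Throughout, $C$ denotes a universal constant whose value may change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$.

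\section{Short trajectories on sparse graphs}\label{sec:sparse}

Let $\mathcal G(N,d,a,b)$ be the class of networks in which every site has $|S|\le d$ and $0<a\le|w_j|\le b$ for $j\in S$. Reconstructing the topology means finding $S$ for all sites, so that the fraction $P_{\rm neigh}$ of correct neighborhoods used in Ref.~\cite{DZ} equals one.

The known guarantees come from estimating the couplings with an $\ell_1$ penalty or constraint and then applying a threshold. For $a\le1$ they require a number of updates per spin of order
\begin{equation}\label{eq:old}
{\rm poly}(d)\,\frac{e^{2bd}}{a^2}\log N\quad\text{(Ref.~\cite{DLVM})},\qquad
\frac{(bd)^2\,e^{O(b\sqrt d)}}{a^4}\log N\quad\text{(Ref.~\cite{GM})}.
\end{equation}
These works use the ``M-regime'', in which one random spin is updated after each restart. The pairs $(x,y)$ collected at a site have the same law as ours, so our results apply there with $R$ read as the number of updates per spin.

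The scales $bd$ and $b\sqrt d$ in Eq.~\eqref{eq:old} are the largest and the typical size of the local field. In a typical configuration at low temperature the update is indeed almost deterministic. However, the field nearly cancels in a fraction at least of order $1/\sqrt d$ of the configurations, and these are informative. The following estimate of Littlewood--Offord type makes this precise. Bounds of this kind are classical \cite{Erdos,Beck} (see also Ref.~\cite{HJNS}), and we prove the form that we need.

\begin{lemma}\label{lem:LO}
Let $g=\sum_jc_jx_j$ with $|c_j|\le b$ and $\nu^2=\sum_jc_j^2$, with the convention $1/0=\infty$. For $z\ge b$,
\begin{equation}\label{eq:LO}
\Pb(|g|\le z)\ge\tfrac14\min(1,z/\nu),\qquad \E\, e^{-2|g|/z}\le3\min(1,z/\nu).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Assume $\nu>0$. Let $\psi_z$ be the projection of the real line onto $[-z,z]$, and let $g_j=g-c_jx_j$. Averaging over $x_j$ gives
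\begin{equation}\label{eq:sumrule}
\E[g\,\psi_z(g)]=\tfrac12\sum_j|c_j|\,\E\big[\psi_z(g_j+|c_j|)-\psi_z(g_j-|c_j|)\big].
\end{equation}
The bracket lies in $[0,2|c_j|]$ and vanishes unless $|g_j|\le z+|c_j|$. In that case one of the two values of $x_j$ gives $|g|\le z$. Hence the right side is at most $2\nu^2\Pb(|g|\le z)$. On the left, $g\psi_z(g)\ge g^2(1+g^2/z^2)^{-1/2}$. Jensen's inequality for the measure weighted by $g^2/\nu^2$, together with $\E g^4\le3\nu^4$, bounds the left side below by $\nu^2(1+3\nu^2/z^2)^{-1/2}$. This proves the first inequality.

Next apply Eq.~\eqref{eq:sumrule} with $\psi_{z'+2b}$, for any $z'\ge0$. The bracket equals $2|c_j|$ whenever $|g|\le z'$, and the left side is at most $(z'+2b)\nu$. So $\Pb(|g|\le z')\le(z'+2b)/\nu$. Integrating against $(2/z)e^{-2z'/z}dz'$ gives $\E e^{-2|g|/z}\le(z/2+2b)/\nu$, and the second inequality follows. $\square$

\section{Reversible decimation process}\label{sec:dec}

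We first explain why the stopping rule of Refs.~\cite{DRT,DZ} has to be changed. Take symmetric couplings and $R=\infty$. Let $\ell(E)$ be the maximal log-likelihood per trajectory on the edge set $E$, and let $\ell_{\max}$ be its value on the complete graph. Up to a constant, the tilted likelihood is
\begin{equation}
\ell(E)-|E|\,\frac{\ell_{\max}+N\log2}{N(N-1)/2}.
\end{equation}
Consider a perfect matching of $N\ge4$ spins with strength $b$, plus one edge of strength $a<b$. Each of the $N-2$ sites with a single neighbor contributes $\gamma(b)=b\tanh b-\log\cosh b$ to $\ell_{\max}+N\log2$, and the other two contribute non-negative amounts. The price of an edge is therefore at least $\gamma(b)/N$.

The Kullback--Leibler (KL) divergence between the updates in fields $h$ and $h'$ is at most its symmetrized version $(h-h')(\tanh h-\tanh h')$. Deleting the weak edge thus lowers $\ell$ by at most $a[\tanh(b+a)-\tanh(b-a)]$. As $\beta\to\infty$ at fixed couplings this loss tends to zero, while $\gamma(b)\to\log2$. At low temperature the tilted likelihood therefore prefers the matching to the true graph, even with unlimited data.

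The process we propose compares the evidence for a coupling with its own sampling noise. It depends only on a confidence level $\delta\in(0,1)$, for instance $\delta=1/N$, through
\begin{equation}
L=\log(8N^3/\delta).
\end{equation}
For each site $i$ it keeps a set $A$ of retained neighbors, initially empty. A sweep performs the following steps for every $j\notin A\cup\{i\}$.
\begin{enumerate}
\item \emph{Maximize.} Find a vector $v$ that maximizes $\Lk$, to within an additive error of $1$, among vectors supported on $A\cup\{j\}$ with entries in $[-R,R]$. Only the first half of the data is used.
\item \emph{Decimate.} Set $v_j$ to zero. The decimated model predicts the magnetization $f_j(x)=\tanh\sum_{k\in A}v_kx_k$.
\item \emph{Check.} On the second half compute
\begin{equation}\label{eq:test}
G_j=\sum\nolimits_{\rm II}x_j\,[y-f_j(x)],\qquad Q_j=\sum\nolimits_{\rm II}[y-f_j(x)]^2 .
\end{equation}
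Recall the coupling $j$ if $G_j^2>2LQ_j$.
\end{enumerate}
At the end of the sweep the recalled couplings join $A$. The process stops when a sweep recalls nothing. It returns $A$, together with the vector $\hat w$ obtained by the maximization of step~1 on the support $A$.

The quantity $G_j$ is the derivative of the log-likelihood of the second half with respect to the decimated coupling. The threshold is small when the decimated model predicts well, which is how the process adapts to the temperature. Growing the graph from the empty one follows the parameter activation method of Franz, Ricci-Tersenghi and Rocchi \cite{FRR}. Testing an input of known distribution against fitted residuals is the idea of conditional randomization tests \cite{CFJL,LKJR}.

\section{Analytical results and performance comparison}\label{sec:result}

The results are expressed through
\begin{equation}\label{eq:Psi}
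K=1+\sqrt d\,\tanh b,\qquad \Gamma=K\,\frac{\cosh^2b}{\sinh^2a},\qquad \Psi=\Gamma+d\,\frac ba .
\end{equation}

\begin{theorem}\label{th:up}
There is a universal constant $C_0$ with the following property. For every network in $\mathcal G(N,d,a,b)$, with probability at least $1-\delta$:

(i) Reversible decimation returns no false edge, whatever the value of $R$. It performs $O(dN^2)$ concave maximizations in at most $d+1$ variables.

(ii) It returns exactly the true graph if
\begin{equation}\label{eq:cond}
R\ge C_0\left(\Psi L+\Gamma\tanh a\,\sqrt{dL\log R}\right).
\end{equation}

(iii) If in addition $R\ge C_0K\cosh^4b\,(L+d\log R)/\epsilon^2$ for some $0<\epsilon\le1$, then every $\beta J_{ji}$ is estimated to within $\epsilon$.
\end{theorem}

Each maximization involves a smooth concave function on a box, with curvature and diameter polynomial in $R$ and $d$. Projected gradient ascent therefore gives a total time polynomial in $N$ and $R$.

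\begin{theorem}\label{th:low}
Let $d\ge2$ and $N\ge\max(d^2,1000)$. Suppose an estimator finds the graph of every symmetric ferromagnet in $\mathcal G(N,d,a,b)$ with probability at least $1/2$.

(i) If it uses $R$ one-step trajectories with uniform initial conditions, then $R\gtrsim\Psi\log N$.

(ii) If it observes $\mathcal T$ transitions, each started from a configuration chosen freely on the basis of earlier observations, then
\begin{equation}
\mathcal T\ge\frac{\cosh^2b}{32\sinh^2a}\log N\ge\frac{\Psi\log N}{96\,d}.
\end{equation}
\end{theorem}

Part (ii) includes $R$ trajectories of any length $T$, with $\mathcal T=RT$. Let $R^*$ be the smallest number of one-step trajectories from which some estimator finds the graph of every network in $\mathcal G(N,d,a,b)$ with probability at least $1/2$.

\begin{corollary}\label{cor}
For $d\ge2$ and $N\ge\max(d^2,1000)$,
\begin{equation}\label{eq:law}
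\Psi\log N\lesssim R^*\lesssim\Psi\log N\left(1+\sqrt{\frac{d\log\Psi}{\log N}}\right).
\end{equation}
Moreover $R^*\asymp\Psi\log N$ if $N\ge\Psi^d$ or if $b-a\le1$. Reversible decimation with $\delta=1/N$ attains these upper bounds.
\end{corollary}

We first prove Theorem~\ref{th:up}. The main task is to show that the process cannot stop at a proper subset of $S$, although the model that it fits there is in general wrong.

\medskip\noindent\textbf{Absence of false edges.}
Consider an auxiliary run in which only elements of $S$ may be recalled. It visits at most $|S|+1\le N$ sets $A$. These sets and the residuals $y-f_j(x)$ depend only on the first half of the data and on the variables $y$ and $(x_k)_{k\in S}$ of the second half. Conditionally on all of these, the spins $x_j$ of the second half are independent fair signs for $j\notin S$. Hoeffding's inequality gives $\Pb(G_j^2>2LQ_j)\le2e^{-L}$.

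Summing over sites, sweeps and $j\notin S$, none of these checks recalls a coupling, except with probability $2N^3e^{-L}=\delta/4$. The actual run then coincides with the auxiliary one, by induction on the sweeps. This proves (i).

\medskip\noindent\textbf{Effect of the missing couplings.}
From now on we assume Eq.~\eqref{eq:cond}. Fix a site and a set $A\subsetneq S$. Let $M=S\setminus A$ and $m=|M|$, and split the field as
\begin{equation}
h=g+U,\qquad g=\sum_{j\in A}w_jx_j,\qquad U=\sum_{j\in M}w_jx_j,\qquad s^2=\E U^2\ge ma^2 .
\end{equation}
The variables $g$ and $U$ are independent. Using the same noise as in Eq.~\eqref{eq:noise}, let $y^\circ=\sgn(g+\xi)$ be the spin that would be obtained without the missing couplings. The key quantity is $\phi=\Pb(y\ne y^\circ)$. Since $U$ is symmetric,
\begin{equation}\label{eq:F}
\Pb\big(y\ne y^\circ\,\big|\,g,\ |U|=z\big)=F(g,z):=\frac{\tanh(g+z)-\tanh(g-z)}4=\frac{\sinh2z}{4(\cosh^2g+\sinh^2z)},
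\end{equation}
which increases with $z$.

Set $r=s$ if $m=1$ and $r=\max(2a,s/2)$ if $m\ge2$. In both cases $r\ge a$ and $2r\ge s\ge a\sqrt m$. Also $\Pb(|U|\ge r)\ge3/16$. Indeed, the Paley--Zygmund inequality and $\E U^4\le3s^4$ give $\Pb(|U|\ge s/2)\ge3/16$. For $m\ge2$, two given terms of $U$ have the same sign with probability $1/2$, and the remaining sum is symmetric, so $\Pb(|U|\ge2a)\ge1/4$. It follows that
\begin{equation}\label{eq:phi}
\phi\ge\tfrac3{16}\,\E F(g,r),\qquad \Pb(y\ne y^\circ,\ |U|\ge r)\ge\tfrac3{16}\,\phi .
\end{equation}
The second bound holds because two increasing functions of $|U|$ are non-negatively correlated.

Let $B=\max(1,b)$, and let $w_A$ be $w$ with its entries outside $A$ set to zero. We define a scale $\theta\le1$, a comparison vector $v^*$ and a number $\rho\ge1$ in three cases:
\begin{equation}\label{eq:cases}
\begin{array}{llll}
\text{(a)}\ \ r\ge B: & \theta=1/r,\quad & v^*=\theta w_A,\quad & \rho=1+13\theta^2s^2;\\
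\text{(b)}\ \ r<B,\ m\ge2:\quad & \theta=1, & v^*=w_A, & \rho=1+13s^2;\\
\text{(c)}\ \ r<B,\ m=1: & \theta=1, & v^*=w, & \rho=1.
\end{array}
\end{equation}
In each case $v^*$ is supported on $A\cup\{j\}$ for every $j\in M$. We put $\kappa=\E e^{-2\theta|g|}$. We will also use the elementary bound
\begin{equation}\label{eq:Gtanh}
\Gamma\tanh a=\frac{2K\cosh^2b}{\sinh2a}\ge\sqrt d\,\frac{\sinh2b}{\sinh2a}\ge\sqrt d\,\max\left(\frac ba,\,e^{2(b-a)}\right).
\end{equation}

\begin{lemma}\label{lem:signal}
In all three cases,
\begin{equation}\label{eq:signal}
\kappa\lesssim\phi\coth r,\qquad \frac{\rho\,m\coth r}{\phi}\lesssim\Psi,\qquad \frac{\sqrt m}{\phi}\lesssim\Gamma\tanh a .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $\nu=\|w_A\|_2\le b\sqrt d$. In case (a), $F(g,r)\ge\frac14\tanh2$ whenever $|g|\le r$. Lemma~\ref{lem:LO} with $z=r$ and Eq.~\eqref{eq:phi} give $\phi\gtrsim\min(1,r/\nu)\gtrsim\kappa$. Since $r\ge a\sqrt m/2$, we also get $\sqrt m/\phi\lesssim\sqrt d\,b/a$, and hence $m/\phi\lesssim db/a$. Here $\rho\le53$ and $\coth r\le\coth1$, so the claims follow using Eq.~\eqref{eq:Gtanh}.

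In cases (b) and (c), the inequality $\cosh^2g+\sinh^2r\le\cosh^2g\cosh^2r$ gives $F(g,r)\ge\frac12e^{-2|g|}\tanh r$. This proves the first claim. Next, $F(g,r)\ge\sinh2r/(8\cosh^2B)$ when $|g|\le B$. By Lemma~\ref{lem:LO} and $b/B=\min(1,b)\lesssim\tanh b$, we have $\Pb(|g|\le B)\gtrsim1/K$. As $\cosh B\lesssim\cosh b$,
\begin{equation}
\phi\gtrsim\frac{\sinh2r}{K\cosh^2b}.
\end{equation}
The third claim follows from $\sqrt m\le2r/a$ and $r/\sinh2r\le a/\sinh2a$.

For the second claim it remains to show $\rho m/\sinh^2r\lesssim1/\sinh^2a$. This is immediate in case (c). In case (b) we have $r\ge2a$, so
\begin{equation}
\frac{\rho m}{\sinh^2r}\lesssim\frac{(1+r^2)r^2}{a^2\sinh^2r}\lesssim\frac{e^{-r}}{a^2}\le\frac{e^{-2a}}{a^2}\le\frac1{\sinh^2a}.\qquad\square
\end{equation}

\medskip\noindent\textbf{Accuracy of the decimated model.}
We next show that the fitted model predicts well. This does not require its couplings to be close to the true ones. Define
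\begin{equation}
\Lambda=mL,\qquad W=\rho\,(n\phi\coth r+\Lambda)+d\log R .
\end{equation}

\begin{lemma}\label{lem:fit}
Except with probability $(m+1)e^{-\Lambda}$ over the first half of the data, every $j\in M$ satisfies
\begin{equation}
\E(y^\circ-f_j)^2\lesssim W/n,\qquad \E(y-f_j)^2\lesssim W/n,
\end{equation}
where the expectations are over a fresh sample.
\end{lemma}

\noindent\emph{Proof.} \emph{Step 1: the comparison vector has a large likelihood.} We show that, except with probability $e^{-\Lambda}$,
\begin{equation}\label{eq:deficit}
\Lk(w)-\Lk(v^*)\lesssim W .
\end{equation}
This is trivial in case (c). In the other cases let $Z=\log[p_w(y|x)/p_{v^*}(y|x)]$. With $z_-=\max(0,-z)$ we have $\log(1+e^{-2z})=2z_-+\log(1+e^{-2|z|})$. Since $\theta\le1$ and $(yg)_--(yh)_-\le|U|\,\one_{yg<0}$, it follows that
\begin{equation}\label{eq:Z}
Z\le\log\big(1+e^{-2\theta|g|}\big)+2\theta|U|\,\one_{yg<0}.
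\end{equation}
The event $yg<0$ obeys two bounds:
\begin{equation}\label{eq:flip}
\Pb(yg<0)\le\Pb(y\ne\sgn g)\le\phi+\kappa,\qquad
\Pb(yg<0\,|\,x)\le\min\big(1,e^{-2(|g|-|U|)}\big)\le e^{-2\theta(|g|-|U|)}.
\end{equation}
The first uses $\Pb(y^\circ\ne\sgn g\,|\,g)\le e^{-2|g|}$, with $\sgn0=1$.

By Eq.~\eqref{eq:Z}, $e^{Z/\rho}\le1+e^{-2\theta|g|}+2e^{2\theta|U|/\rho}\one_{yg<0}$. On the event $\theta|U|\le\rho$, the last term contributes at most $2e^2(\phi+\kappa)$ to the expectation. On the complement it contributes at most
\begin{equation}
2\kappa\,\E\big[e^{4\theta|U|}\one_{\theta|U|>\rho}\big]\le2\kappa\,e^{-\rho}\,\E e^{5\theta|U|}\le4\kappa\,e^{-\rho+25\theta^2s^2/2}\le4\kappa .
\end{equation}
Lemma~\ref{lem:signal} then gives $\E e^{Z/\rho}\le\exp(C\phi\coth r)$. Markov's inequality applied to $\exp(\sum_{\rm I}Z/\rho)$ yields Eq.~\eqref{eq:deficit}.

\emph{Step 2: the constraint $|v_k|\le R$ is harmless.} The vector $v^*$ can violate it only in cases (b) and (c), and only if $b>R$. In that situation replace each non-zero entry $w_k$ of $v^*$ by $w_k-(b-R)\sgn w_k$. Equations~\eqref{eq:cond} and \eqref{eq:Gtanh} imply $R\ge2d(b-a)$, so the new vector $v'$ is admissible.

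Let $\tau=\sum_kx_k\sgn w_k$, summed over the support of $v^*$. Then $v^*\cdot x=v'\cdot x+(b-R)\tau$ and $|v'\cdot x-R\tau|\le R/2$. If $\tau=0$ the two fields agree. Otherwise they have the same sign and $|v^*\cdot x|\ge|v'\cdot x|\ge R/2$. Hence $\Lk(v')\ge\Lk(v^*)-ne^{-R}\ge\Lk(v^*)-1$. In all cases, the vector $v$ fitted by the algorithm satisfies $\Lk(v)\ge\Lk(v^*)-2$.

\emph{Step 3: a large likelihood implies good predictions.} We use the standard Hellinger argument for maximum likelihood \cite{WS}. Round the entries of $v$ toward zero to multiples of $1/(nd)$, and call the result $\tilde v$. This changes each field by at most $1/n$, and $\Lk$ by at most $2$. Since $d\le R$, there are at most $R^{4d}$ admissible grid vectors on $A\cup\{j\}$. For a fixed vector $u$, set
\begin{equation}
H(u)=1-\E_x\sum_{y=\pm1}\sqrt{p_w(y|x)\,p_u(y|x)},\qquad\text{so that}\qquad \E\,e^{[\Lk(u)-\Lk(w)]/2}\le e^{-nH(u)}.
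\end{equation}
By Markov's inequality and a union bound, except with probability $e^{-\Lambda}$ all the grid vectors satisfy
\begin{equation}\label{eq:hell}
nH(u)\le\tfrac12[\Lk(w)-\Lk(u)]+4d\log R+\Lambda .
\end{equation}
We require this for each $j\in M$. Steps 1 and 2 then give $nH(\tilde v)\lesssim W$.

The Cauchy--Schwarz inequality gives $\E[\tanh h-\tanh(\tilde v\cdot x)]^2\le8H(\tilde v)$. Because $\tanh h$ is the conditional mean of $y$, we also have $\E(y-\tanh h)^2\le\E(y-\sgn g)^2\le4(\phi+\kappa)$. Finally $\E(y-y^\circ)^2=4\phi$. Combining these bounds with the rounding error, we get $\E[y^\circ-\tanh(v\cdot x)]^2\lesssim W/n$.

\emph{Step 4: decimation.} The value $f_j(x)$ lies between the two values of $\tanh(v\cdot x)$ obtained for $x_j=\pm1$, and $y^\circ$ does not depend on $x_j$. Therefore $\E(y^\circ-f_j)^2\le2\,\E[y^\circ-\tanh(v\cdot x)]^2$. The bound for $y$ follows from $\E(y-y^\circ)^2=4\phi$. $\square$

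\medskip\noindent\textbf{The process does not stop early.}
Fix a first half of the data for which the conclusion of Lemma~\ref{lem:fit} holds. We consider all the missing couplings together, through the identity
\begin{equation}\label{eq:split}
\sum_{j\in M}w_jG_j=\sum\nolimits_{\rm II}(y-y^\circ)\,U+\sum_{j\in M}w_j\sum\nolimits_{\rm II}x_j\,(y^\circ-f_j).
\end{equation}

Every term of the first sum is non-negative, because $(y-y^\circ)U=2|U|\one_{y\ne y^\circ}$. This sum is thus at least $2rX\ge sX$, where $X$ counts the samples with $y\ne y^\circ$ and $|U|\ge r$. A binomial variable satisfies $\E e^{-X}\le e^{-\E X/2}$. By Eq.~\eqref{eq:phi}, $X\ge3n\phi/32-\Lambda$ except with probability $e^{-\Lambda}$.

Let $Q^\circ_j=\sum_{\rm II}(y^\circ-f_j)^2$. By the Chernoff bound, a sum of independent variables in $[0,4]$ exceeds twice its mean plus $4\Lambda$ with probability at most $e^{-\Lambda}$. Hence $Q_j\lesssim W$ and $Q_j^\circ\lesssim W$ for all $j\in M$, except with probability $2me^{-\Lambda}$.

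Conditionally on the noises $\xi$ and the spins in $A$, the last term of Eq.~\eqref{eq:split} is a linear combination of independent fair signs. By Hoeffding's inequality it is at least $-(2\Lambda\sum_{j\in M}w_j^2Q^\circ_j)^{1/2}$, except with probability $e^{-\Lambda}$. Since $\Lambda\le W$, we conclude that
\begin{equation}\label{eq:lower}
\sum_{j\in M}w_jG_j\ge s\left(\tfrac3{32}\,n\phi-C\sqrt{\Lambda W}\right).
\end{equation}

Suppose now that a sweep at $A$ recalls no element of $M$. Then
\begin{equation}
\sum_{j\in M}w_jG_j\le s\sqrt m\,\max_{j\in M}\sqrt{2LQ_j}\lesssim s\sqrt{\Lambda W},
\end{equation}
and Eq.~\eqref{eq:lower} gives $(n\phi)^2\lesssim\Lambda W$. Solving this quadratic inequality and applying Lemma~\ref{lem:signal},
\begin{equation}
n\lesssim\frac{\rho\,m\coth r}{\phi}\,L+\frac{\sqrt m}{\phi}\sqrt{dL\log R}\lesssim\Psi L+\Gamma\tanh a\,\sqrt{dL\log R}.
\end{equation}
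This contradicts Eq.~\eqref{eq:cond} when $C_0$ is large enough.

The exceptional events for one site and one set $M$ have total probability at most $(3m+3)e^{-mL}\le6me^{-mL}$. There are at most $N^m/m!$ sets of size $m$. Summing over sites and sets gives at most $6Nze^{z}\le\delta/2$, where $z=Ne^{-L}$. Outside these events no proper subset of $S$ is a stopping point, whichever sets the process visits. Together with (i), this proves (ii).

\medskip\noindent\textbf{Error on the couplings.}
Apply Step 2 and Eq.~\eqref{eq:hell} to the support $S$, with $v^*=w$ and $\Lambda=L$. Except with probability $Ne^{-L}\le\delta/4$, the rounded version $\tilde w$ of $\hat w$ satisfies $nH(\tilde w)\lesssim L+d\log R$ at every site.

For a configuration in which the fields $h=w\cdot x$ and $h'=\tilde w\cdot x$ differ by $\eta\ge0$,
\begin{equation}
1-\sum_y\sqrt{p_wp_{\tilde w}}=1-\sqrt{1-\frac{\sinh^2(\eta/2)}{\cosh h\cosh h'}}\ge\frac{(1-e^{-\eta})^2}{8\cosh^2h}.
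\end{equation}
Fix $j\in S$. By Lemma~\ref{lem:LO}, $|h-w_jx_j|\le B$ with probability $\gtrsim1/K$, and then $|h|\le2B$. Given the other spins, at least one value of $x_j$ makes $\eta\ge|\tilde w_j-w_j|$. Therefore
\begin{equation}
\min\big(1,|\tilde w_j-w_j|^2\big)\lesssim K\cosh^4b\;H(\tilde w).
\end{equation}
Since $|\hat w_j-\tilde w_j|\le1/n$, part (iii) follows. The three failure probabilities add up to at most $\delta$, which completes the proof of Theorem~\ref{th:up}. $\square$

\medskip\noindent\textbf{Lower bounds.}
To prove Theorem~\ref{th:low} we use Fano's inequality with part of the graph revealed, a standard approach to support recovery \cite{SW,SC}. Choose integers $k,m\ge1$ with $k+m\le d$, $m\le d/2$ and $2m(k+1)\le d^2$. Let $q$ be the largest multiple of $k+1$ with $2mq\le N$. Then $q\ge N/(4m)\ge\sqrt N/2$.

Take $m$ left blocks and $m$ right blocks of $q$ sites each, and leave any other sites isolated. Divide every block into fixed cliques of $k+1$ sites, with couplings of strength $b$. Between each left block and each right block place an unknown perfect matching of strength $a$. This gives $(q!)^{m^2}$ distinct graphs, all of them symmetric ferromagnets in the class. For $N\ge1000$, the logarithm of their number is at least $m^2q\log(q/e)\ge m^2q\log N/4$.

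Draw one of these networks uniformly. By Fano's inequality, success with probability $1/2$ requires a mutual information of at least $m^2q\log N/16$ between network and data. This information is at most the average KL divergence from the law of the data to any fixed reference law. The field on a site of a block is $g+U$, where $g$ comes from its $k$ clique neighbors and $U$ from its $m$ matched neighbors. We take a reference dynamics in which this site is updated using $g$ alone, and isolated sites are updated uniformly. If $\Delta$ bounds the mean divergence of one update of one spin, the chain rule bounds the information by $2mqR\Delta$. Thus
\begin{equation}\label{eq:fano}
R\ge\frac{m\log N}{32\,\Delta}.
\end{equation}

\emph{First family.} Take $m=1$ and let $k$ be the largest odd integer with $k\le d-1$, so that $k\ge d/3$. Give the reference spin the mean $\mu=\frac12[\tanh(g+a)+\tanh(g-a)]$. Bounding the KL divergence by the $\chi^2$ divergence, we get for every configuration
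\begin{equation}
{\rm KL}\le\frac{[\tanh(g\pm a)-\mu]^2}{1-\mu^2}=\frac{\sinh^2a\cosh^2a}{c^2-\sinh^2g\cosh^2g}\le\frac{\sinh^2a}{\cosh^2g}.
\end{equation}
Here $c=\cosh^2g+\sinh^2a=\sinh^2g+\cosh^2a$, and we used $c^2\ge\cosh^2g\,(\sinh^2g+\cosh^2a)$.

As $k$ is odd, $g$ is an odd multiple of $b$, so $|g|\ge b$ always. Equation~\eqref{eq:fano} therefore holds with $\mathcal T$ in place of $R$ and $\Delta=\sinh^2a/\cosh^2b$, however the configurations are chosen. Also $b/a\le\sinh b/\sinh a\le\cosh^2b/\sinh^2a$ and $K\le2d$, so
\begin{equation}\label{eq:Psibound}
\Psi\le3d\,\frac{\cosh^2b}{\sinh^2a}.
\end{equation}
This proves part (ii).

For uniform configurations, each value of $g$ has probability at most $1/\sqrt k$. The sum of $\cosh^{-2}(lb)\le4e^{-2|l|b}$ over odd integers $l$ is at most $4/\sinh2b$. Hence
\begin{equation}
\E\cosh^{-2}g\le\frac1{\cosh^2b}\min\left(1,\frac2{\sqrt k\tanh b}\right)\lesssim\frac1{K\cosh^2b}.
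\end{equation}
So $\Delta\lesssim1/\Gamma$, and $R\gtrsim\Gamma\log N$.

\emph{Second family.} It remains to show $R\gtrsim d(b/a)\log N$. If $a\sqrt d<B$, this follows from the first family, because $b\coth b\ge B$ gives
\begin{equation}
\Gamma\ge\sqrt d\,\coth b\;\frac{b^2}{a^2}\ge\sqrt d\,\frac{Bb}{a^2}\ge d\,\frac ba .
\end{equation}
Otherwise take $k=m=\lfloor d/2\rfloor\ge d/3$, and update the reference spin in the field $\theta g$, with $\theta=1/(a\sqrt d)\le1/B$. Equation~\eqref{eq:Z} and the second bound in Eq.~\eqref{eq:flip} hold for any $0<\theta\le1$. Since $\theta^2\E U^2\le1$, they give
\begin{equation}
\Delta=\E Z\le\Big(1+\E\big[2\theta|U|e^{2\theta|U|}\big]\Big)\,\E e^{-2\theta|g|}\lesssim\frac1{\theta\, b\sqrt k}\lesssim\frac ab ,
\end{equation}
where we used Lemma~\ref{lem:LO}. Equation~\eqref{eq:fano} completes the proof of Theorem~\ref{th:low}. $\square$

\medskip\noindent\textbf{Proof of Corollary~\ref{cor}.}
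The lower bound is Theorem~\ref{th:low}. For the upper bound take $\delta=1/N$, so that $L\asymp\log N$. Put $\zeta=d\log\Psi/L$ and $R=C_1\Psi L(1+\sqrt\zeta)$, rounded up to an even integer. From $\Psi\ge d+1$ and $d\log L\le d\log d+L$ we get $d\log R\lesssim(1+\log C_1)(1+\zeta)L$. Since $\Gamma\tanh a\le\Psi$, Eq.~\eqref{eq:cond} holds for a large universal $C_1$. This proves Eq.~\eqref{eq:law}, and with it the case $N\ge\Psi^d$.

If $b-a\le1$, take $R=C_1\Psi L$ instead. Now $\Gamma\asymp K\coth^2a$, and $1\le\tanh b/\tanh a\le b/a$ gives
\begin{equation}
\sqrt d\,\Gamma\tanh a\lesssim\sqrt d\coth a+d\,\frac{\tanh b}{\tanh a}\le\Gamma+d\,\frac ba=\Psi .
\end{equation}
By Eq.~\eqref{eq:Psibound}, $\log R\lesssim\log C_1+L+\log\coth a$. The last term is at most $L$ if $\coth a\le N$. If $\coth a>N\ge d$, then $\tanh a\,\sqrt{d\log\coth a}\le1$. In both cases the second term of Eq.~\eqref{eq:cond} is $\lesssim\Psi L\sqrt{1+\log C_1}$, so the condition holds for large $C_1$. $\square$

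\medskip\noindent\textbf{Comparison.}
The coefficient $\Psi$ takes simple forms in three regimes:
\begin{equation}
\Psi\asymp\begin{cases}
d+b^{-2}, & a=b\quad(\pm J\text{ models}),\\
(1+a\sqrt d)(1+b\sqrt d)/a^2, & b\le1,\\
\sqrt d\,e^{2(b-a)}+d\,b/a, & a\ge1.
\end{cases}
\end{equation}
At fixed $a$ and $b$ it is linear in $d$, whereas the bounds in Eq.~\eqref{eq:old} are exponential in $d$ or $\sqrt d$. The finite-size factor in Eq.~\eqref{eq:law} and the cost of estimating the coupling values in Theorem~\ref{th:up}(iii) are also polynomial in $d$.

The first line covers the $\pm J$ lattices and random graphs simulated in Ref.~\cite{DZ}. Their reconstruction cost stays bounded down to zero temperature. Mazumdar and Sangwan \cite{MS} obtained the same order for logistic regression with equal weights and Gaussian inputs.

For unequal couplings, the third line shows that the cost grows as $e^{2\beta(J_{\max}-J_{\min})}$, where $J_{\max}$ and $J_{\min}$ are the extreme magnitudes of the non-zero couplings. This factor comes from the discreteness of the spins: an odd number of equally strong neighbors can never cancel, and they screen a weaker one. We note that Ref.~\cite{DLVM} measured a growth of $e^{0.48\,bd}$ for its best estimator on square lattices at fixed $a$. With $d=4$ this is $e^{1.92\,b}$, close to the worst-case law $e^{2b}$ proved here.

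\section{Conclusion and discussion}\label{sec:con}

We have determined, up to universal constants, the number of one-step trajectories needed to reconstruct a large sparse kinetic Ising model. Reversible decimation reaches this number in polynomial time, for symmetric or asymmetric couplings and at any temperature. It keeps the main practical merit of the original method, the absence of a regularization strength, and it controls false edges at every sample size.

Some questions remain open. When the couplings are very unequal and $N<\Psi^d$, our bounds may differ by the last factor in Eq.~\eqref{eq:law}. Longer trajectories or designed initial conditions cannot change the exponential dependence on the couplings, but they might save part of the factor $d$ left by Theorem~\ref{th:low}(ii).

The analysis relies on uniform initial conditions and does not treat external fields or hidden spins. The constants have not been optimized, and no simulations were performed, so the behavior of the method on small systems and on experimental data remains to be assessed.

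\end{document}
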